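\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Mellit's Conjecture]{A Short Proof of Mellit's Conjecture for Factorial Schubert Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X(w)\subseteq \GL_n/B$ be a factorial Schubert variety, and let $C(v)$ be one of its cells. Strengthening a conjecture of Mellit, Aoki proved that $B$ has an open orbit in the conormal bundle to $C(v)$ in $X(w)$ exactly when $X(w_0v)$ is smooth along $C(w_0w)$. We give a short proof. It does not use the classification of maximal singular points, Kazhdan--Lusztig polynomials, or the special case settled by Lapid and M\'inguez. Smoothness is proved by an induction in which a well-chosen leaf of the atom graph yields a smooth Cartier divisor.
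\end{abstract}

\maketitle

{\footnotesize MSC2020: 14M15, 05E14\par
Key Words and Phrases: Schubert varieties, conormal bundles, open orbits, chordal graphs\par}

\section{Introduction}

Let $B$ be the group of upper triangular matrices in $G=\GL_n$. Each permutation $v\in S_n$ gives a point $e_v$ of the flag variety $G/B$, a Schubert cell $C(v)=Be_v$, and a Schubert variety $X(v)=\overline{C(v)}$. The singularities of these varieties are governed by permutation patterns. Lakshmibai--Sandhya \cite{LSa} determined which $X(w)$ are smooth, and the much finer list of components of the singular locus was later found by several authors, including Billey--Warrington \cite{BW}.

A seemingly unrelated question is whether $B$ has an open orbit in the conormal bundle to $C(v)$ in $X(w)$. Conditions of this kind arise from rigid modules over preprojective algebras \cite{GLS}. Lapid--M\'inguez \cite{LM18} tied this question to smoothness when $w$ avoids $231$, and Mellit proposed the following extension \cite[Conjecture 6.2]{LM25}. Here $\preceq$ is the Bruhat order and $w_0$ is the longest permutation.

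\begin{conjecture}
Suppose that $X(w)$ is smooth and $v\preceq w$. The conormal bundle to $C(v)$ in $X(w)$ has an open $B$-orbit exactly when $e_{w_0w}$ is a smooth point of $X(w_0v)$.
\end{conjecture}

Aoki \cite{Aoki} recently proved this under the weaker hypothesis that the local rings of $X(w)$ are unique factorization domains. The purpose of this paper is to give a simpler proof of that result.

\begin{theorem}[Aoki]\label{thm:main}
Suppose that $X(w)$ is factorial and $v\preceq w$. The conormal bundle to $C(v)$ in $X(w)$ has an open $B$-orbit exactly when $e_{w_0w}$ is a smooth point of $X(w_0v)$.
\end{theorem}

To show that a singularity rules out an open orbit, the proof in \cite{Aoki} goes through the three families in the classification of \cite{BW}, and it handles the third by invoking the Lapid--M\'inguez theorem. For the converse, it combines that classification with a tower of graphs, the results of Deodhar \cite{Deo} and Dyer \cite{Dyer} on Kazhdan--Lusztig polynomials, and a result of Tsukerman--Williams \cite{TW}.

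Our proof relies on none of these results. Its main idea is to prove smoothness directly, so that singularities never have to be classified. A leaf of the atom graph $\mcG_1(v,w)$ gives a Schubert divisor in $X(w_0v)$ which is Cartier at $e_{w_0w}$, and a variety is smooth at any smooth point of a Cartier divisor. We show that the leaf can be chosen so that this step can be repeated. The outside results we need are textbook facts on Bruhat order and torus actions, the three standard statements in Theorem~\ref{thm:standard}, and Dirac's lemma on chordal graphs. In particular, we also reprove the case of Lapid--M\'inguez.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:good} defines \emph{good} pairs, those for which $\mcG_1(v,w)$ is a forest and $v$ has no shaded pattern $21354$, and proves two combinatorial lemmas about them. Sections~\ref{sec:orbit} and~\ref{sec:main} prove the following statement, which has no hypothesis on $X(w)$.

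\begin{theorem}\label{thm:general}
For all $v\preceq w$, the following conditions are equivalent.
\begin{enumerate}
\item The conormal bundle to $C(v)$ in $X(w)$ has an open $B$-orbit.
\item The pair $(v,w)$ is good.
\item The graph $\mcG_1(v,w)$ is a forest, and $X(w_0v)$ is smooth at $e_{w_0w}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows once we show, also in Section~\ref{sec:main}, that the forest condition in (3) is redundant for factorial $X(w)$.

\begin{remark}
The two obstructions in the definition of a good pair are essentially those found by Aoki, and Theorem~\ref{thm:general} can be assembled from the results of \cite{Aoki}; see especially Theorems 4.8 and 5.4 there. Our contribution is the proof, and several of its ingredients have precedents. Bruhat pictures come from \cite{BW} and the atom graph from \cite{TW}. For $w=w_0$, a forest condition also appears in Lapid's open orbit criterion \cite{Lapid}. Lemma~\ref{lem:end} is a local analogue of properties of smooth permutations due to Gasharov \cite{Gas} and Oh--Postnikov--Yoo \cite{OPY}; the latter use chordal graphs. The minor in Proposition~\ref{prop:opengood} resembles the semi-invariants of Benlolo--Sanderson \cite{BS}. Lemma~\ref{lem:cross} uses the fixed point method of Billey--Braden \cite{BBr}. The descending induction in Lemma~\ref{lem:factorial} is the diamond argument from the work of Dyer \cite{Dyer} and Patimo \cite[Section 4]{Pat}. A different induction along Bruhat covers is used by Dou \cite{Dou} to study local class groups.
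\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Definitions}

The ground field is $\mathbb C$. Let $T$ be the diagonal torus, with coordinate characters $\eps_1,\dots,\eps_n$, and let $B^-$ be the group of lower triangular matrices. We write $s_{ij}$ for a transposition, $\ell$ for length, and $\lessdot$ for the covering relation of the Bruhat order. It is convenient to use the opposite Schubert variety
\[
X^v=\overline{B^-e_v}=w_0X(w_0v).
\]
It contains $e_w$ if and only if $v\preceq w$, and it is smooth at $e_w$ if and only if $X(w_0v)$ is smooth at $e_{w_0w}$. Its smooth locus is open and $B^-$-stable. Therefore
\begin{equation}\label{eq:open}
\text{if $X^v$ is smooth at $e_w$, then it is smooth along $B^-e_z$ for all $v\preceq z\preceq w$.}
\end{equation}

\begin{theorem}\label{thm:standard}
Let $v\preceq w$.
\begin{enumerate}
\item \textup{(Tangent spaces \cite{LSe}.)} Identify $T_{e_v}(G/B)$ with $\mathfrak g/\mathfrak b$ by translating by $v^{-1}$. Then $T_{e_v}X(w)$ has as a basis the matrix units $E_{ji}$ with $i<j$ and $vs_{ij}\preceq w$.
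\item \textup{(Normality and Chevalley's formula \cite[Sections 1.4 and 2.1]{Brion}.)} The variety $X^v$ is normal. For $0\le k\le n$, the divisor
\[
D_k=\sum_{i\le k<j,\ v\lessdot vs_{ij}}X^{vs_{ij}}
\]
on $X^v$ is cut out by a Pl\"ucker coordinate, and hence is Cartier.
\item \textup{(Factoriality \cite[Proposition 2]{WY}, \cite[Theorem 1]{BMB}.)} If $X(w)$ is factorial, then the pairs $\{i,j\}$ with $ws_{ij}\lessdot w$ are the edges of a forest.
\end{enumerate}
\end{theorem}

\subsection{Bruhat Pictures}

The \emph{dots} of $v$ are the points $(i,v(i))$ of the Cartesian plane. For dots $p,q$, we write $p<q$ if $q$ is to the right of $p$ and higher than $p$. The words \emph{less}, \emph{greater}, \emph{chain} and \emph{cover}, and the interval notation $[p,q]$, refer to this partial order on the dots. For $p=(i,v(i))$ and $q=(j,v(j))$ we put $s_{pq}=s_{ij}$, and if $p<q$ we put
\[
\mcA_{pq}=[i,j)\times[v(i),v(j))\subseteq\mathbb Z^2 .
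\]
A lattice point is \emph{shaded} if the function
\[
d_{v,w}(k,l)=\#\{i\le k:v(i)\le l\}-\#\{i\le k:w(i)\le l\}
\]
is positive there.

We recall from \cite[Chapter 2]{BjB} that $v\preceq w$ if and only if $d_{v,w}\ge0$, and that the permutations covering $v$ are the $vs_{pq}$ such that $q$ covers $p$. Moreover, the Bruhat order is graded by $\ell$, and each interval of length two has two middle elements.

For $p<q$, the function $d_{v,vs_{pq}}$ is the indicator function of $\mcA_{pq}$. As $d_{v,w}=d_{v,u}+d_{u,w}$ for every $u$, the two descriptions in the next definition agree.

\begin{definition}
For $v\preceq w$, let
\[
R(v,w)=\{(p,q):p<q,\ vs_{pq}\preceq w\}=\{(p,q):p<q,\ \mcA_{pq}\text{ is shaded}\}.
\]
The \emph{atom graph} $\mcG_1(v,w)$ is the undirected graph on the dots of $v$ whose edges are the pairs $(p,q)\in R(v,w)$ such that $q$ covers $p$.
\end{definition}

If $(p,q)\in R(v,w)$ and $p\le r<s\le q$, then $(r,s)\in R(v,w)$. So every maximal chain of $[p,q]$ is a path from $p$ to $q$ in $\mcG_1(v,w)$. When $\mcG_1(v,w)$ is a forest, this path is unique, and $[p,q]$ is therefore a chain.

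Finally, we describe the conormal space. Index the rows and columns of matrices by the dots of $v$, with $(i,v(i))$ standing for $i$. Conjugation by $v^{-1}$ identifies the stabilizer of $e_v$ in $B$ with the group $B_v$ of invertible elements of $\mathfrak b_v=\langle E_{pq}:p\le q\rangle$. By Theorem~\ref{thm:standard}(1) and the trace pairing, the annihilator of $T_{e_v}C(v)$ in the dual of $T_{e_v}X(w)$ is
\[
N=\langle E_{pq}:p<q\rangle\big/\langle E_{pq}:p<q,\ (p,q)\notin R(v,w)\rangle .
\]
The entries $x_{pq}$ with $(p,q)\in R(v,w)$ are coordinates on $N$, and $B_v$ acts by conjugation:
\begin{equation}\label{eq:action}
(gxg^{-1})_{pq}=\sum_{p\le r<s\le q}g_{pr}\,x_{rs}\,(g^{-1})_{sq}.
\end{equation}
The conormal bundle is homogeneous under $B$, so it has an open $B$-orbit if and only if $N$ has an open $B_v$-orbit.

\section{Good Pairs}\label{sec:good}

This section contains the combinatorial part of the proof.

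\begin{definition}
A \emph{cross} of $(v,w)$ consists of five dots $p_1,p_2<m<q_1,q_2$ of $v$ such that $p_1,p_2$ are incomparable, $q_1,q_2$ are incomparable, and all four pairs $(p_i,q_j)$ lie in $R(v,w)$. The pair $(v,w)$ is \emph{good} if it has no cross and $\mcG_1(v,w)$ is a forest.
\end{definition}

We number the dots so that $p_1$ is left of $p_2$ and $q_1$ is left of $q_2$. They then form the pattern $21354$, as in Figure~\ref{fig}. For any five dots in this pattern,
\begin{equation}\label{eq:cross}
\mcA_{p_iq_j}\subseteq\mcA_{p_1q_1}\cup\mcA_{p_2q_2}
\quad\text{and}\quad
[p_i,q_j]\subseteq[p_1,q_1]\cup[p_2,q_2]\qquad(i,j\in\{1,2\}).
\end{equation}
Thus they form a cross as soon as $(p_1,q_1)$ and $(p_2,q_2)$ lie in $R(v,w)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\fill[black!12] (1,2) rectangle (4,5);
\fill[black!12] (2,1) rectangle (5,4);
\draw (1,2) rectangle (4,5);
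\draw (2,1) rectangle (5,4);
\fill (1,2) circle (3pt) node[left] {$p_1$};
\fill (2,1) circle (3pt) node[left] {$p_2$};
\fill (3,3) circle (3pt) node[right] {$m$};
\fill (4,5) circle (3pt) node[right] {$q_1$};
\fill (5,4) circle (3pt) node[right] {$q_2$};
\begin{scope}[xshift=8cm]
\fill[black!12] (1,2) rectangle (5,5);
\fill[black!12] (2,1) rectangle (5,5);
\draw (1,2) rectangle (3,3.5);
\draw (1,3.5) rectangle (5,5);
\draw[dashed] (2,1) rectangle (5,5);
\fill (1,2) circle (3pt) node[left] {$a$};
\fill (3,3.5) circle (3pt) node[above right] {$b$};
\fill (2,1) circle (3pt) node[left] {$r$};
\fill (5,5) circle (3pt) node[right] {$q$};
\draw[fill=white] (1,3.5) circle (3pt) node[left] {$a'$};
\draw[fill=white] (3,2) circle (3pt) node[right] {$b'$};
\end{scope}
\end{tikzpicture}
\caption{A cross (left), and Step 3 in the proof of Lemma~\ref{lem:exchange} (right).}
\label{fig}
\end{figure}

\subsection{Finding a Free End}

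A graph is \emph{chordal} if it has no induced cycle of length at least four. Dirac's lemma \cite{Dirac} says that a finite nonempty chordal graph has a vertex whose neighbors are pairwise adjacent.

\begin{lemma}\label{lem:end}
Let $(v,w)$ be good, and let $F$ be a nonempty set of intervals $[p,q]$ with $(p,q)\in R(v,w)$. Then some $K\in F$ has an endpoint $a$ such that every member of $F$ containing $a$ is contained in $K$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph in which two distinct dots are adjacent if some member of $F$ contains both. Two adjacent dots are comparable. The interval between them is the path joining them in $\mcG_1(v,w)$, and it is a clique of $\Gamma$.

We claim that $\Gamma$ is chordal. Suppose not. Root each tree of $\mcG_1(v,w)$, and choose an induced cycle $Z$ of $\Gamma$ of length at least four whose vertices have the smallest total depth. Let $z$ be a deepest vertex of $Z$, and let $m$ be its parent. The paths in $\mcG_1(v,w)$ from $z$ to its two neighbors on $Z$ pass through $m$. Those neighbors are not adjacent, so $m$ lies outside $Z$ and is adjacent to both of them. Then $m$ is adjacent to every vertex of $Z$. Otherwise $m$ and a segment of $Z\setminus\{z\}$ would form an induced cycle of length at least four and smaller total depth.

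Suppose that $c<c'<m$ with $c,c'\in Z$. Then $c'$ is a neighbor of $c$ on $Z$; let $c''$ be the other one. Both $c'$ and $c''$ lie in the clique $[c,c'']$ if $c''>m$, and in the clique $[\min(c,c''),m]$ if $c''<m$. This gives a chord of $Z$, which is impossible. Hence the vertices of $Z$ less than $m$ are pairwise incomparable. By symmetry, so are those greater than $m$, and $Z$ alternates between the two kinds. Let $p_1$ be the leftmost vertex of $Z$, let $q_1,q_2$ be its neighbors on $Z$ from left to right, and let $p_2$ be the other neighbor of $q_2$ on $Z$. By \eqref{eq:cross}, the dots $p_1,p_2,m,q_1,q_2$ form a cross. This contradiction proves the claim.

Apply Dirac's lemma to the subgraph of $\Gamma$ induced on the endpoints of the maximal members of $F$. It gives an endpoint $a$ of some maximal member $K$. If a maximal member $K'$ contains $a$, then the endpoints of $K$ and $K'$ are equal or adjacent to $a$, so they form a clique. The least and the greatest of them lie in one member of $F$, which contains $K\cup K'$. Hence $K'=K$.
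\end{proof}

\subsection{Exchanging a Leaf}

The next lemma is the inductive step in our proof of smoothness.

\begin{lemma}\label{lem:exchange}
Let $(v,w)$ be good and $v\ne w$. Then $\mcG_1(v,w)$ has a leaf $a$, with neighbor $b$, such that $(vs_{ab},w)$ is good.
\end{lemma}

\begin{proof}
The set $R=R(v,w)$ is nonempty, since some cover of $v$ is $\preceq w$. Apply Lemma~\ref{lem:end} to all of its intervals. Conjugation by $w_0$ rotates the picture by a half turn, so we may assume that $a$ is the least element of $K$. Then
\begin{equation}\label{eq:leaf}
\text{no pair $(p,a)$ lies in $R$, and the dots $q$ with $(a,q)\in R$ form a chain.}
\end{equation}
Let $b$ be the least element of this chain. It covers $a$, and it is the only neighbor of $a$ in $\mcG_1(v,w)$.

Put $v'=vs_{ab}$ and $R'=R(v',w)$. The dots of $v'$ are obtained from those of $v$ by replacing $a,b$ with the other two corners of their rectangle: $a'$ directly above $a$, and $b'$ directly below $b$. Reflection in the diagonal interchanges the roles of $a'$ and $b'$. Shading will always refer to $(v,w)$. Since $d_{v',w}\le d_{v,w}$, the rectangle of each pair in $R'$ is shaded. Let $\pi$ be the map from the dots of $v'$ to the dots of $v$ which sends $a',b'$ to $b$ and fixes the others.

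\smallskip
\emph{Step 1: If $(p,q)\in R'$, then $\pi p<\pi q$ and $\mcA_{\pi p,\pi q}\subseteq\mcA_{pq}\cup\mcA_{ab}$. In particular, $(\pi p,\pi q)\in R$.}

By symmetry, it suffices to consider pairs involving $a'$. If $q=a'$, then $p$ is higher than $a$; otherwise $\mcA_{pa}\subseteq\mcA_{pa'}$ is shaded, contrary to \eqref{eq:leaf}. If $p=a'$, then $q$ is to the right of $b$; otherwise $q$ is incomparable with $b$ and $\mcA_{aq}\subseteq\mcA_{ab}\cup\mcA_{a'q}$ is shaded, again contrary to \eqref{eq:leaf}. The assertion follows in both cases.

\smallskip
\emph{Step 2: The map $\pi$ sends edges of $\mcG_1(v',w)$ to edges of $\mcG_1(v,w)$.}

Let $(p,q)$ be an edge, and suppose that $\pi p<c<\pi q$ for a dot $c$ of $v$. By \eqref{eq:leaf} we have $c\neq a$, so $c\notin\mcA_{ab}$, and Step 1 gives $c\in\mcA_{pq}$. As $q$ covers $p$, the point $c$ is not a dot of $v'$. Hence $c=b$ and $p<b<q$. Since $b$ covers $a$, the dot $p$ is left of $a$ or lower than $a$. Thus $p<a'<q$ or $p<b'<q$, a contradiction.

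\smallskip
\emph{Step 3: Let $p,r$ be incomparable dots of $v'$ such that $\pi p,\pi r$ are comparable or equal. Then the dots paired in $R'$ with both $p$ and $r$ are greater than both, and they form a chain.}

We may assume that $p=a'$. A dot greater than $b$ is greater than $a'$, so $\pi r\le b$. Thus $r$ is lower than $a'$, and therefore to the right of it. Since $b$ covers $a$, this forces $r\le b'$. Let $q$ be paired in $R'$ with both $a'$ and $r$. It is less than both or greater than both. In the first case it would be lower than $a$, which we excluded in Step 1. So it is greater than both, and $q>b$ by Step 1. Now
\[
\mcA_{aq}\subseteq\mcA_{ab}\cup\mcA_{a'q}\cup\mcA_{rq},
\]
as in Figure~\ref{fig}. Hence $(a,q)\in R$, and such dots $q$ form a chain by \eqref{eq:leaf}.

\smallskip
By Steps 1 and 3, the map $\pi$ would send a cross of $(v',w)$ to a cross of $(v,w)$, so there is none. Suppose that $\mcG_1(v',w)$ has a cycle. By Step 2, $\pi$ cannot be injective on it, so it consists of two arcs from $a'$ to $b'$. Neither arc has length one, because $a',b'$ are incomparable. An arc of length at least three would map to a cycle of $\mcG_1(v,w)$. So both arcs have length two. By Step 3, their midpoints are comparable and both cover $a'$, which is impossible.
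\end{proof}

\section{A Criterion for the Existence of an Open $B_v$-orbit}\label{sec:orbit}

In this section we show that $N$ has an open orbit precisely when $(v,w)$ is good.

\begin{proposition}\label{prop:goodopen}
If $(v,w)$ is good, then $N$ has an open $B_v$-orbit.
\end{proposition}

\begin{proof}
Let $x\in N$ be the sum of the $E_{pq}$ over the edges of $\mcG_1(v,w)$. It suffices to show that $[\mathfrak b_v,x]=N$. Let $y$ be a nonzero linear form on $N$. Apply Lemma~\ref{lem:end} to the intervals $[r,s]$ with $y(E_{rs})\neq0$, obtaining $K=[p,q]$ and an endpoint $a$. If $a=p$, let $c$ be the predecessor of $q$ in the chain $K$. Then
\[
[E_{pc},x]=\sum_r x_{cr}E_{pr}-\sum_r x_{rp}E_{rc}.
\]
The interval of each nonzero term contains $p$, and only that of the term $E_{pq}$ is contained in $K$. Hence $y([E_{pc},x])=y(E_{pq})\ne0$. If $a=q$, let $c$ be the successor of $p$ in $K$; in the same way, $y([E_{cq},x])=-y(E_{pq})\neq0$. So no nonzero linear form vanishes on $[\mathfrak b_v,x]$.
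\end{proof}

\begin{proposition}\label{prop:opengood}
If $(v,w)$ is not good, then $N$ carries a nonconstant $B_v$-invariant rational function, and hence has no open orbit.
\end{proposition}

\begin{proof}
For an edge $(p,q)$ of $\mcG_1(v,w)$, formula \eqref{eq:action} shows that $g\in B_v$ multiplies $x_{pq}$ by $g_{pp}/g_{qq}$. If $\mcG_1(v,w)$ has a cycle, take the product of the $x_{pq}^{\pm1}$ around it, with signs given by the direction of travel. This is a nonconstant invariant.

Otherwise $\mcG_1(v,w)$ is a forest and there is a cross. Consider the chains $K_i=[p_i,q_i]$, and put
\[
I=K_1\cup K_2,\qquad P=I\setminus\{q_1,q_2\},\qquad Q=I\setminus\{p_1,p_2\}.
\]
By \eqref{eq:cross}, $I$ is the union of all four intervals $[p_i,q_j]$. So for $r<s$ in $I$, we have $(r,s)\in R(v,w)$ and $[r,s]\subseteq I$, and also $r\in P$ and $s\in Q$. It follows that the square submatrix $x_{P,Q}$ is well defined for $x\in N$, and \eqref{eq:action} gives
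\[
(gxg^{-1})_{P,Q}=g_{P,P}\;x_{P,Q}\;(g^{-1})_{Q,Q}.
\]
The outer factors are triangular, so $g$ multiplies $f(x)=\det x_{P,Q}$ by $g_{p_1p_1}g_{p_2p_2}/(g_{q_1q_1}g_{q_2q_2})$.

For a chain $K\subseteq I$, let $x^K$ be the product of the $x_{rs}$ over consecutive elements $r<s$ of $K$. By the first paragraph, $f/(x^{K_1}x^{K_2})$ is invariant. The nonzero entries of $x_{P,Q}$ are distinct coordinates, so there is no cancellation in $f$. Among its terms are $\pm x^{K_1}x^{K_2\setminus K_1}$ and $\pm x^{K_1\setminus K_2}x^{K_2}$, which are different monomials because $m\in K_1\cap K_2$. Thus $f$ is not a monomial, and the invariant is nonconstant.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

It remains to compare good pairs with smooth points of $X^v$. We do this in three lemmas.

\subsection{Preliminary Lemmas}

\begin{lemma}\label{lem:smooth}
If $(v,w)$ is good, then $X^v$ is smooth at $e_w$.
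\end{lemma}

\begin{proof}
We use induction on $\ell(w)-\ell(v)$. If $v=w$, then $e_w$ lies in the open cell of $X^v$. Otherwise take $a=(k,v(k))$ and $b$ as in Lemma~\ref{lem:exchange}, and put $v'=vs_{ab}$. By induction, $X^{v'}$ is smooth at $e_w$. By Theorem~\ref{thm:standard}(2), the divisor
\[
D_k-D_{k-1}=\sum_{c\text{ covers }a}X^{vs_{ac}}-\sum_{a\text{ covers }c}X^{vs_{ac}}
\]
is Cartier on $X^v$. The component indexed by $c$ contains $e_w$ exactly when $c$ is a neighbor of $a$ in $\mcG_1(v,w)$, that is, when $c=b$. Since $X^v$ is normal, the ideal of $X^{v'}$ in $\mathcal O_{X^v,e_w}$ is therefore principal. Hence
\[
\dim T_{e_w}X^v\le\dim T_{e_w}X^{v'}+1=\dim X^v.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cross}
If $X^v$ is smooth at $e_w$, then $(v,w)$ has no cross.
\end{lemma}

\begin{proof}
Suppose that there is a cross. Its dots $p_1,p_2,q_1,q_2$ form the pattern $2143$. Let $u$ be obtained from $v$ by rearranging these four values into the pattern $4231$. Then $d_{v,u}$ is the indicator function of the shaded set $\mcA_{p_1q_1}\cup\mcA_{p_2q_2}$. So $v\preceq u\preceq w$, and $X^v$ is smooth at $e_u$ by \eqref{eq:open}.

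Let $S\subseteq T$ be the subtorus on which the diagonal entries indexed by these four values agree. Its centralizer is $L\cong\GL_4\times(\mathbb C^\times)^{n-4}$. The orbit $Y=Le_v$ is a connected component of $(G/B)^S$. It is the flag variety of $\GL_4$, and $e_v,e_u$ are its points $e_{2143},e_{4231}$. The fixed locus of a torus in a smooth variety is smooth, so $X^v\cap Y$ is smooth at $e_u$.

The open subset $B^-e_v\cap Y$ of $X^v\cap Y$ is stable under $L\cap B^-$ and contains only one $T$-fixed point. It is therefore the opposite cell of $2143$ in $Y$, and its closure $X^{2143}$ is an irreducible component of $X^v\cap Y$. This component contains $e_u=e_{4231}$, so it is smooth there. Equivalently, $X(3412)$ is smooth at $e_{1324}$. But $X(3412)$ has dimension $4$, while its tangent space at $e_{1324}$ has dimension $5$ by Theorem~\ref{thm:standard}(1).
\end{proof}

\begin{lemma}\label{lem:factorial}
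If $X(w)$ is factorial and $X^v$ is smooth at $e_w$, then $\mcG_1(v,w)$ is a forest.
\end{lemma}

\begin{proof}
Fix an edge of $\mcG_1(v,w)$, and let $u$ be the corresponding cover of $v$. We show that this edge lies on no cycle.

On the smooth locus $U$ of $X^v$, the divisor $X^u$ defines a $T$-equivariant line bundle $\mathcal O_U(X^u\cap U)$. For $v\preceq z\preceq w$, we have $e_z\in U$ by \eqref{eq:open}; let $\phi(z)$ be the weight of the fiber at $e_z$. Then $\phi(z)=0$ unless $z\succeq u$. On the other hand, $\phi(u)$ is the weight of the normal line $T_{e_u}X^v/T_{e_u}X^u$, which is a root and so is nonzero. Moreover,
\begin{equation}\label{eq:curve}
\phi(zs_{ij})-\phi(z)\in\mathbb Q\,(\eps_{z(i)}-\eps_{z(j)})\qquad\text{whenever }v\preceq z\lessdot zs_{ij}\preceq w .
\end{equation}
Indeed, the $T$-stable curve joining these two fixed points lies in $B^-e_z\cup\{e_{zs_{ij}}\}\subseteq U$. The kernel of $\eps_{z(i)}-\eps_{z(j)}$ fixes it pointwise, and hence acts on all fibers over it by the same character.

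For $\lambda\in\mathbb Q^n$, put $\phi_\lambda(z)=\sum_k\lambda_k\eps_{z(k)}$, so that
\begin{equation}\label{eq:linear}
\phi_\lambda(zs_{ij})-\phi_\lambda(z)=(\lambda_j-\lambda_i)(\eps_{z(i)}-\eps_{z(j)}).
\end{equation}
By Theorem~\ref{thm:standard}(3), the differences $\lambda_j-\lambda_i$ with $ws_{ij}\lessdot w$ can be prescribed freely. We can thus choose $\lambda$ so that $\psi=\phi-\phi_\lambda$ satisfies $\psi(z)=\psi(w)$ whenever $v\preceq z\lessdot w$.

We claim that $\psi(z)=\psi(w)$ for all $v\preceq z\preceq w$. If $\ell(z)\le\ell(w)-2$, then $z$ has two distinct covers which are $\preceq w$. By descending induction, \eqref{eq:curve} and \eqref{eq:linear}, the weight $\psi(z)-\psi(w)$ is a multiple of each of two non-proportional roots. It is therefore zero, as claimed.

Since $\phi(v)=0$, we obtain $\phi(vs_{ij})=(\lambda_j-\lambda_i)(\eps_{v(i)}-\eps_{v(j)})$ whenever $v\lessdot vs_{ij}\preceq w$. The left side is nonzero exactly when $vs_{ij}=u$. So $\lambda$ takes different values at the ends of our fixed edge, and equal values at the ends of every other edge of $\mcG_1(v,w)$. Hence the fixed edge lies on no cycle.
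\end{proof}

\subsection{Proofs of Theorems~\ref{thm:general} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Conditions (1) and (2) are equivalent by Propositions~\ref{prop:goodopen} and~\ref{prop:opengood}. Condition (2) implies (3) by Lemma~\ref{lem:smooth}, and (3) implies (2) by Lemma~\ref{lem:cross}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X(w)$ be factorial. By Lemma~\ref{lem:factorial}, condition (3) of Theorem~\ref{thm:general} holds if and only if $X(w_0v)$ is smooth at $e_{w_0w}$. The theorem is now the equivalence of (1) and (3).
\end{proof}

\begin{remark}
Factoriality enters only in the choice of $\lambda$ in Lemma~\ref{lem:factorial}, and it cannot simply be dropped. For $v=1324$ and $w=4231$, the variety $X(w_0v)$ is smooth at $e_{w_0w}$, but $\mcG_1(v,w)$ is a cycle of length four, so there is no open orbit.
\end{remark}

\end{document}
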